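\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{lemma}[lem]{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}[lem]{Theorem}
\numberwithin{lem}{section}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\D{{\mathcal D}}
\def\FF{{\mathcal F}}
\def\OO{{\mathcal O}}
\def\U{{\mathcal U}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\hF{{\hat F}}
\def\tS{{\widetilde S}}
\def\tL{{\widetilde L}}
\def\tD{{\widetilde \D}}
\def\tF{{\widetilde \FF}}
\def\tv{{\tilde v}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Cl}{Cl}
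\DeclareMathOperator{\Cox}{Cox}

\begin{document}
\title{Universality of Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a converse to Lam and Pylyavskyy's theorem: the variables of any finite system of exchange relations with the Laurent property are cluster monomials of a Laurent phenomenon algebra. The same algebras describe the open tori of every smooth affine complex variety that has only countably many of them.
\end{abstract}
\maketitle

\section{Introduction}
The Somos sequences are defined by recurrences that divide at every step, and yet their terms are Laurent polynomials in the initial values \cite{Ga}. Fomin and Zelevinsky explained many cancellations of this kind through cluster algebras \cite{CA1} and the Caterpillar Lemma \cite{FZLP}. Lam and Pylyavskyy \cite{LP} then found a mutation rule that propagates arbitrary irreducible exchange polynomials, and proved that it always yields Laurent polynomials. The resulting objects are called {\it Laurent phenomenon algebras}, or {\it LP algebras}.

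Each of these theorems gives a sufficient condition. They leave open whether LP algebras are the end of the story, or whether some other rule produces Laurent phenomena beyond their reach. Alman, Cuenca and Huang \cite{ACH} settled this for recurrences $x_{m+2}x_m=P(x_{m+1})$ with $P$ irreducible, by comparing their list of period one seeds with a classification due to Speyer and Musiker. For arbitrary order there is no classification to compare with.

In this work we show, without classifying anything, that no other rule is needed:
$$\text{exchange relations}+\text{Laurent property}\ \Longrightarrow\ \text{LP algebra}.$$
In characteristic zero even the exchange relations can be dropped from the hypothesis. It is enough that the clusters cannot be translated, or that they are related by subtraction-free formulas. More precisely:
\begin{enumerate}
\item Every finite connected system of relations $zz'=R$, with $R$ an arbitrary rational function of the other variables, lifts to mutations in an LP algebra, its {\it LP cover}. The system has the Laurent property exactly when its variables are cluster monomials of the cover (Theorem \ref{T:general}).
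\item A system, finite or infinite, is itself part of an LP algebra if and only if it has the Laurent property, irreducible exchange polynomials and coprime variables (Theorem \ref{T:literal}). So the mutation rule of \cite{LP} is forced.
\item A Laurent recurrence $x_{m+n}x_m=P$ of any order, with $P$ irreducible and with coprime terms, comes from a period one seed. If $P$ has a constant or linear term, then with no irreducibility or coprimeness assumption the Laurent property is decidable, holds backwards if it holds forwards, and always comes from a single periodic LP algebra (Theorem \ref{T:rec}).
\item In a normal variety, either every torus chart can be translated along one of its coordinates, or the torus charts are the seeds of LP algebras with a common upper algebra. If there are finitely many charts, they are connected by mutations and form the exchange graph of an LP algebra of finite type (Theorem \ref{T:tori}).
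\item Every finite positive atlas in the sense of Fock and Goncharov \cite{FG} lifts to a family of LP seeds (Corollary \ref{C:positive}).
\item The Cox ring of a projective cluster type variety with torsion-free class group is an upper LP algebra (Corollary \ref{C:Cox}; cf.\ \cite{EFMS}, where the Cox rings of Fano varieties of cluster type are shown to be mutation semigroup algebras).
\end{enumerate}

These statements have limits:
\begin{enumerate}
\item The cover cannot always be avoided, even for a recurrence with $P$ irreducible; see Example \ref{ex:cover} and Section \ref{sec:six}.
\item The covers of larger and larger pieces of an infinite system can have unbounded rank; see Section \ref{sec:unconfined}.
\item In Theorem \ref{T:tori} and Corollary \ref{C:positive} we do not claim that all the seeds are mutation equivalent when there are infinitely many of them (cf.\ \cite{Zh}).
\end{enumerate}

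Our method is to follow valuations rather than exchange polynomials. The valuations in question come from the description of cluster varieties as blow-ups of toric varieties by Gross, Hacking and Keel \cite{GHK}, who also related principal coefficients to Cox rings. The LP cover is modelled on that relation, and on the tau functions used to ``Laurentify'' particular maps in \cite{HHKQ,HK}. Corti \cite{Co} and Enwright, Figueroa and Moraga \cite{EFM} study torus charts of log Calabi--Yau varieties, and Lemma \ref{L:disc}(2) below is essentially due to Corti. Ducat \cite{Du} and Fei \cite{Fei} connect particular LP algebras with this geometry. Coprimeness of iterates was singled out in \cite{KMMT}, and singularity confinement in \cite{GRP}.

Here is the plan of the paper. Section \ref{sec:val} introduces elementary valuations and expresses seed mutation in terms of them. Section \ref{sec:cover} constructs the LP cover. The converse to the Laurent phenomenon is proved in Section \ref{sec:converse} and applied to recurrences in Section \ref{sec:rec}. Section \ref{sec:tori} treats torus charts with arbitrary transition maps, and Section \ref{sec:ex} contains examples.

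\section{Valuations and seed mutation}\label{sec:val}
Let $S$ be a unique factorization domain, of any characteristic, and let $\FF$ be a field of rational functions in $n$ variables over $\Frac(S)$. Two elements of $\FF$ are {\it proportional} if their ratio is a unit of $S$. A {\it torus} is a Laurent polynomial ring $L=S[x_1^{\pm1},\ldots,x_n^{\pm1}]$ with fraction field $\FF$, and the $x_i$ are {\it coordinates} on it.

For any unique factorization domain $L$, let $D(L)$ be the set of valuations $\ord_G$, where $G$ runs over the primes of $L$. For a set $\D$ of $\Z$-valued valuations of $\FF$, put
$$\OO(\D)=\{f\in\FF : v(f)\ge0\text{ for all }v\in\D\}.$$
Thus a torus $L$ equals $\OO(D(L))$. We call $L$ a {\it chart} of $\D$ if $D(L)\subset\D$ and the {\it boundary} $\partial L=\D\setminus D(L)$ is finite.

\subsection{Elementary valuations}
A {\it weight} $w\in\Z^n$ grades a torus $L$ by $\deg x_i=w_i$. Write $f=\sum_d f_d$ for the decomposition into homogeneous components, and $\ini(f)$ for the nonzero component of least degree. The map $\ini$ is multiplicative, so it extends to fractions. For a homogeneous prime $G\in L$ and $f\in L$, define
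\begin{equation}\label{E:v}
v_{w,G}(f)=\min_d\,(d+\ord_G f_d).
\end{equation}
This does not change when $G$ is multiplied by a unit of $L$, so we may take $\deg G=0$ when convenient.

\begin{lemma}\label{L:mu}
The function $v=v_{w,G}$ extends to a valuation of $\FF$. If $\deg G=0$, the elements $x_iG^{-w_i}$ are coordinates on a torus $\mu_vL$ in which $G$ is a prime with valuation $v$, and
$$D(\mu_vL)=\bigl(D(L)\setminus\{\ord_G\}\bigr)\cup\{v\}.$$
\end{lemma}
\begin{proof}
The map $\theta(\sum f_d)=\sum f_dG^{-d}$ is an automorphism of the graded ring $L[1/G]$ that fixes $G$. Put $\mu_vL=\theta(L)$. Then $G$ is prime in $\mu_vL$, and $(\mu_vL)[1/G]=L[1/G]$. The order of $f\in L$ at this prime of $\mu_vL$ is $\ord_G(\theta^{-1}f)=\ord_G(\sum f_dG^d)$. This equals \eqref{E:v} because $G$ is homogeneous.
\end{proof}

We call the valuations $v_{w,G}$ {\it elementary} for $L$. The notion does not depend on the choice of coordinates. We have $v(x_i)=w_i$, and $v(f)=\deg f+\ord_Gf$ for homogeneous $f$. Hence $v$ determines $w$, and determines $G$ up to a unit. We shall often use the following consequence: {\it an elementary valuation lies in $D(L)$ if and only if it vanishes on the coordinates of $L$.}

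\begin{lemma}\label{L:min}
Let $v'$ be a $\Z$-valued valuation of $\FF$ that is nonnegative on $S$. If $v'(x_i)=w_i$ for all $i$ and $v'(G)>\deg G$, then $v'\ge v_{w,G}$ on $L$.
\end{lemma}
\begin{proof}
Write $f_d=G^eh$ with $e=\ord_Gf_d$. Then $h$ is homogeneous and $v'(h)\ge\deg h$, so $v'(f_d)\ge d+e$.
\end{proof}

Everything that follows rests on the next proposition. Nothing is assumed in it about the function $R$.

\begin{prop}\label{P:exchange}
Let $B=S[y_1^{\pm1},\ldots,y_{n-1}^{\pm1}]$, and let $L=B[x^{\pm1}]$ and $L'=B[x'^{\pm1}]$ be tori with $xx'=R\in\Frac(B)$. Then $L$ and $L'$ have the same elementary valuations. Explicitly, let $v=v_{w,G}$ on $L$, and let $w'$ be the list of values of $v$ on $x',y_1,\ldots,y_{n-1}$. Then $v=v_{w',G'}$ on $L'$, where:
\begin{enumerate}
\item if $G$ can be chosen in $B$, then $G'=G$;
\item otherwise $v(R)=\deg\ini(R)$, and $G'$ is the prime of $L'$ such that
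$$G|_{x\leftarrow \ini(R)/x'}=c\,G'\qquad\text{with } c\in\Frac(B).$$
\end{enumerate}
\end{prop}
\begin{proof}
In case (1), formula \eqref{E:v} gives $v(\sum b_jx^j)=\min_j(v(b_j)+jv(x))$ for $b_j\in B$, and hence for $b_j\in\Frac(B)$. Since $x'=R/x$, the same formula holds with $x'$ in place of $x$. It also holds for $v_{w',G}$, which agrees with $v$ on $B$ and on $x'$. So the two valuations are equal.

In case (2), $G$ divides no nonzero element of $B$, so $v(b)=\deg\ini(b)$ for $b\in\Frac(B)$. By Gauss's lemma $G$ is prime in $\Frac(B)[x^{\pm1}]$. The substitution is an isomorphism from this ring to $\Frac(B)[x'^{\pm1}]$. Therefore $G'$ exists, and it also divides no nonzero element of $B$. The substitution preserves degrees, and factors of homogeneous elements are homogeneous. After clearing denominators we see that $G'$ is homogeneous for $w'$, that $c$ is a quotient of homogeneous elements, and that $\deg c+\deg G'=\deg G$.

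Put $v'=v_{w',G'}$. It agrees with $v$ on $\Frac(B)$ and on $x'$, and so on $x$. Write $G=\sum g_jx^j$ with $g_j\in B$, and $R=\ini(R)(1+\varepsilon)$, where $\varepsilon\in\Frac(B)$ has positive valuation. The difference
$$G-cG'=\sum_j g_jx^j\bigl(1-(1+\varepsilon)^{-j}\bigr)$$
has value greater than $\deg G$ under both $v$ and $v'$. Since $v(G)>\deg G$ we get $v(G')>\deg G'$, and since $v'(G')>\deg G'$ we get $v'(G)>\deg G$. By Lemma \ref{L:min}, $v\ge v'$ on $L'$ and $v'\ge v$ on $L$. Thus $v=v'$ on $L\cap L'$. This ring contains $B$, and contains $qx$ if $q\in B$ is a denominator of $R$, so its fraction field is $\FF$.
\end{proof}

\begin{example}\label{ex:todd}
Consider Todd's recurrence $x_{m+3}x_m=1+x_{m+1}+x_{m+2}$ over $S=\Z$. Let $v$ be the order at the prime $1+x_1+x_2$ of $\Z[x_0^{\pm1},x_1^{\pm1},x_2^{\pm1}]$. In the coordinates $(x_m,x_{m+1},x_{m+2})$, Proposition \ref{P:exchange} describes $v$ as follows.
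$$
\begin{array}{c|cccccc}
m&1&2&3&4&5&6\\ \hline
w&(0,0,1)&(0,1,0)&(1,0,1)&(0,1,0)&(1,0,0)&(0,0,0)\\
G&1+x_1+x_2&1+x_4&1+x_4&1+x_4&1+x_6+x_7&1+x_6+x_7
\end{array}
$$
For instance, to pass from $m=1$ to $m=2$ we substitute $x_1\leftarrow(1+x_2)/x_4$ and remove the factor $1+x_2$.
\end{example}

A chart $L$ of $\D$ is {\it elementary} if all the valuations in $\partial L$ are elementary for $L$. In that case $\mu_vL$ is an elementary chart for every $v\in\partial L$. Indeed, in suitable coordinates $w$ is a multiple of the first basis vector, so that $L$ and $\mu_vL$ are related as in Proposition \ref{P:exchange}. We call $\mu_vL$ a {\it mutation} of $L$. By case (1) of the proposition, mutating $\mu_vL$ at $\ord_G$ gives back $L$.

\subsection{Seeds}
We recall the definitions of \cite[Sections 2 and 3]{LP}. A {\it seed} $t$ consists of coordinates $x_1,\ldots,x_n$ on a torus $L(t)$, called its {\it cluster}, and irreducible {\it exchange polynomials} $F_1,\ldots,F_n\in S[x_1,\ldots,x_n]$. No $F_i$ is divisible by a variable, and $F_i$ does not involve $x_i$. With $e_i$ the standard basis vectors, put
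$$v_i=v_{e_i,F_i},\qquad \D(t)=D(L(t))\cup\{v_1,\ldots,v_n\}.$$
The number $v_j(f)$ is the exponent of $F_j$ in $f|_{x_j\leftarrow F_j/x}$, where $x$ is a new variable. So the {\it exchange Laurent polynomials} of \cite{LP} are
$$\hF_i=F_i\prod_{j\ne i}x_j^{-v_j(F_i)}.$$
The mutated seed $\mu_i(t)$ has $x_i'=\hF_i/x_i$ in place of $x_i$. Exchange polynomials that do not involve $x_i$ are kept. If $F_j$ involves $x_i$, one substitutes $x_i\leftarrow(\hF_i|_{x_j\leftarrow0})/x_i'$ in $F_j$, removes all factors in common with $\hF_i|_{x_j\leftarrow0}$, and normalizes by a monomial. The result $F_j'$ is irreducible \cite[Proposition 2.15]{LP}.

Two seeds are {\it equivalent} if their cluster variables and exchange polynomials are proportional, and we identify equivalent seeds. The {\it LP algebra} of $t$ is generated by the cluster variables of all seeds $t'$ obtained from $t$ by mutations, and the {\it upper LP algebra} is $\U(t)=\bigcap_{t'}L(t')$. A {\it cluster monomial} is a product of nonnegative powers of the variables of one cluster, times a unit of $S$. An LP algebra has {\it finite type} if it has finitely many seeds; this agrees with the definition in \cite{LP}, see \cite[Lemma 2.2]{Da}. We allow rank zero.

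\begin{prop}\label{P:seed}
We have $L(\mu_i(t))=\mu_{v_i}L(t)$ and $\D(\mu_i(t))=\D(t)$.
\end{prop}
\begin{proof}
The first equality is clear. By Lemma \ref{L:mu}, the boundary of the new torus in $\D(t)$ consists of $\ord_{F_i}$ and the $v_j$ with $j\ne i$. Apply Proposition \ref{P:exchange} with $R=\hF_i$. By case (1), $\ord_{F_i}=v_{0,F_i}$ becomes $v_{e_i,F_i}$. For $j\ne i$ we have $v_j(\hF_i)=0$, so $v_j$ still has weight $e_j$. If $F_j$ does not involve $x_i$, case (1) shows that $v_j$ becomes $v_{e_j,F_j}$. Otherwise we are in case (2). There $\ini(\hF_i)$ has degree $0$ in $x_j$, so it equals $\hF_i|_{x_j\leftarrow0}$, and $G'$ is $F_j'$ up to a unit.
\end{proof}

\begin{cor}\label{C:upper}
We have $\U(t)=\OO(\D(t))$. Every cluster variable lies in $\U(t)$. Two cluster variables that are not proportional are coprime in every $L(t')$.
\end{cor}
\begin{proof}
The union of the sets $D(L(t'))$ is $\D(t)$, which gives the first claim. A cluster variable has value $1$ under one member of $\D(t)$ and value $0$ under the others, as one sees in a seed containing it. These values determine it up to a unit of $S$, since an element on which all of $\D(t)$ vanishes is a unit of $L(t)$ with all exponents zero.
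\end{proof}

This reproves \cite[Theorem 5.1]{LP}. It also shows that $\U(t)$ is the intersection of $L(t)$ with its $n$ neighbors, which Du and Li \cite{DL} proved under the assumption $\hF_i=F_i$. Our interest is in the opposite direction.

\begin{lemma}\label{L:recognize}
Let $L$ be an elementary chart of $\D$ with $\partial L=\{v_1,\ldots,v_n\}$. Suppose that $L$ has coordinates with $v_i(x_j)=\delta_{ij}$. Then these coordinates form the cluster of a seed $t$ with $\D(t)=\D$. It is the only seed with $L(t)=L$ and $\D(t)=\D$.
\end{lemma}
\begin{proof}
We have $v_i=v_{e_i,G}$ with $G$ homogeneous in $x_i$. Let $F_i$ be the multiple of $G$ by a Laurent monomial that is a polynomial divisible by no variable. It is irreducible and does not involve $x_i$. For uniqueness, a unit of $L$ is determined up to a unit of $S$ by its values under the $v_i$, and $v_i$ determines $G$ up to a unit of $L$.
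\end{proof}

\section{The LP cover}\label{sec:cover}
In general the weights of the boundary valuations do not form a basis of $\Z^n$. We repair this by adding one variable for each of them.

\subsection{Definition}
Let $L_0=S[x_1^{\pm1},\ldots,x_n^{\pm1}]$ be a chart of $\D$ with $\partial L_0=\{v_1,\ldots,v_r\}$. Let $\tF=\FF(\tau_1,\ldots,\tau_r)$, where the $\tau_i$ are indeterminates. Extend each $v\in\D$ to a valuation $\tv$ of $\tF$ by
$$\tv\Bigl(\sum_{a\in\Z^r}f_a\tau^a\Bigr)=\min_a\,(v(f_a)+a_v)\qquad(f_a\in\FF),$$
where $a_v=a_i$ if $v=v_i$, and $a_v=0$ if $v\in D(L_0)$. Put
$$\tD=\{\tv:v\in\D\}\cup D(\FF[\tau_1^{\pm1},\ldots,\tau_r^{\pm1}]).$$
Our coefficient ring will be
$$\tS=S[u_1^{\pm1},\ldots,u_n^{\pm1}],\qquad\text{where}\quad u_j=x_j\prod_i\tau_i^{-v_i(x_j)}.$$
Finally set $\tau_{v_i}=\tau_i$, and set $\tau_v=G\prod_i\tau_i^{-v_i(G)}$ for $v=\ord_G\in D(L_0)$. In both cases $\tau_v$ has value $1$ under $\tv$ and value $0$ under the rest of $\tD$.

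By Gauss's lemma, an element on which all of $\tD$ vanishes is a unit of $L_0[\tau^{\pm1}]=\tS[\tau^{\pm1}]$. Applying the $\tv_i$, we see that such elements are exactly the units of $\tS$. Consequently every nonzero $f\in\FF$ factors as
\begin{equation}\label{E:factor}
f=c\prod_{v\in\D}\tau_v^{v(f)},\qquad c\in\tS^\times.
\end{equation}

\subsection{Lifting charts to seeds}
An automorphism $\sigma$ of a field acts on its valuations by $(\sigma v)(\sigma f)=v(f)$.

\begin{prop}\label{P:cover}
Let $L$ be an elementary chart of $\D$.
\begin{enumerate}
\item The set $\{\tau_v:v\in\partial L\}$ is the cluster of a seed $t_L$ of rank $r$ over $\tS$, with $\D(t_L)=\tD$. We have $L(t_L)\cap\FF=L$ and $\U(t_L)\cap\FF=\OO(\D)$.
\item For $v\in\partial L$, the mutation of $t_L$ at $\tau_v$ is $t_{\mu_vL}$. Thus the charts obtained from $L$ by mutations are in bijection with the seeds of the LP algebra of $t_L$.
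\item Suppose that $L_0$ is elementary. Let $\sigma$ be an $S$-automorphism of $\FF$ preserving $\D$, such that $\sigma L_0$ is obtained from $L_0$ by mutations. Then $\sigma$ extends to an automorphism of $\tF$ that preserves $\tS$ and sends $t_{L_0}$ to $t_{\sigma L_0}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $\eta_i=\tau_i/H$ if $v_i$ is the valuation of a prime $H$ of $L$, and put $\eta_i=\tau_i$ otherwise. Let
\begin{equation}\label{E:lift}
\tL=L[\eta_1^{\pm1},\ldots,\eta_r^{\pm1}].
\end{equation}
For every $v\in\D$ we have $\tv(\sum f_a\eta^a)=\min_a(v(f_a)+\tv(\eta^a))$, and $\tv(\eta_i)=0$ when $v\in D(L)$. By Gauss's lemma, $\tL$ is a chart of $\tD$ with boundary $\{\tv:v\in\partial L\}$. If $v=v_{w,G}$ on $L$, the same formula shows that $\tv=v_{\tilde w,G}$ on $\tL$, where $\tilde w$ extends $w$ by the numbers $\tv(\eta_i)$. So $\tL$ is elementary.

The boundary valuations give a homomorphism $\tL^\times\to\Z^{\partial L}$. Its kernel is $\tS^\times$, and it sends the $\tau_v$ with $v\in\partial L$ to the standard basis. Hence the $u_j$ and these $\tau_v$ form a basis of $\tL^\times/S^\times$. This means that $|\partial L|=r$ and that the $\tau_v$ are coordinates on $\tL$ over $\tS$. Lemma \ref{L:recognize} now gives $t_L$. The two equalities follow from \eqref{E:lift} and Corollary \ref{C:upper}.

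(2) Let $v=v_{w,G}$. By Proposition \ref{P:seed}, mutation at $\tau_v$ replaces $\tv$ in the boundary by the valuation of the prime $G$ of $\tL$. That valuation is the extension of $\ord_G\in D(L)$, so we get the boundary of $t_{\mu_vL}$. By Lemma \ref{L:recognize} the two seeds are the same. The map $L\mapsto t_L$ is injective since $L=L(t_L)\cap\FF$.

(3) Call $L$ {\it free} if the $\tau_v$ with $v\in\partial L$ can be rescaled by units of $\tS$ so that they are coordinates on $\FF[\tau_1^{\pm1},\ldots,\tau_r^{\pm1}]$ over $\FF$. The chart $L_0$ is free. Suppose that $L$ is free and that $v=v_{w,G}\in\partial L$, with $\deg G=0$. Then $v(G)=1$, and by \eqref{E:factor} we can rescale $\tau_{\ord_G}$ so that
$$\tau_{\ord_G}\,\tau_v=G\prod_{v'\in\partial L\setminus\{v\}}\tau_{v'}^{-v'(G)}.$$
So $\mu_vL$ is free. Therefore $\sigma L_0$ is free, and we extend $\sigma$ by sending $\tau_i$ to the rescaled $\tau_{\sigma v_i}$. This extension carries $\tv$ to the extension of $\sigma v$. It thus preserves $\tD$, hence $\tS^\times$ and $\tS$, and Lemma \ref{L:recognize} finishes the proof.
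\end{proof}

When $L_0$ is elementary, we call the LP algebra of $t_{L_0}$ the {\it LP cover} of $(\D,L_0)$. Its initial seed is explicit. If $v_i=v_{w,G}$, the exchange polynomial of $\tau_i$ is found by substituting $x_j=u_j\prod_l\tau_l^{v_l(x_j)}$ in $G$ and normalizing by a monomial.

\begin{example}\label{ex:cover}
Shift the five valuations of nonzero weight in Example \ref{ex:todd} to the coordinates $(x_0,x_1,x_2)$, and take them as $\partial L_0$. Then
$$x_0=u_0\tau_3\tau_5,\qquad x_1=u_1\tau_2\tau_4,\qquad x_2=u_2\tau_1\tau_3,$$
and the cover has the seed
$$\{(\tau_1,1+x_0+x_1),\ (\tau_2,1+x_2),\ (\tau_3,1+x_1),\ (\tau_4,1+x_0),\ (\tau_5,1+x_1+x_2)\}.$$
By Theorem \ref{T:rec} below, every term of Todd's recurrence is a cluster monomial of this LP algebra. The recurrence is not itself a sequence of LP mutations, since $x_5=x_3(1+x_0+x_1)/(x_1x_2)$ is not coprime to $x_3$.
\end{example}

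\section{Exchange patterns and the converse theorem}\label{sec:converse}
An {\it exchange pattern} is a connected graph in which each vertex $s$ carries coordinates $\x(s)$ on a torus $L_s\subset\FF$. Along an edge from $s$ to $s'$, one variable $z\in\x(s)$ is replaced by a variable $z'$, and $zz'=R$ is a rational function of the other $n-1$ variables. No compatibility among the functions $R$ is required. The pattern has the {\it Laurent property} if each of its variables lies in every $L_s$.

\begin{theorem}\label{T:general}
For every finite exchange pattern there is an LP algebra over $S[u_1^{\pm1},\ldots,u_n^{\pm1}]$, with ambient field containing $\FF$ and with a seed $t_s$ for each vertex $s$, such that:
\begin{enumerate}
\item each element of $\x(s)$ is a unit times a Laurent monomial in the cluster of $t_s$;
\item $L(t_s)\cap\FF=L_s$, and the upper LP algebra meets $\FF$ in $\bigcap_sL_s$;
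\item the pattern has the Laurent property if and only if all its variables are cluster monomials.
\end{enumerate}
\end{theorem}

By (2) and (3), the Laurent property of a pattern is always a special case of the Laurent phenomenon for LP algebras. This applies to infinite patterns too, since the property can be tested on finite connected pieces.

Next we determine when no new variables are needed. A pattern is {\it part of an LP algebra} if every $\x(s)$ is the cluster of a seed over $S$, in such a way that every edge is a mutation. A variable that belongs to all the $\x(s)$ can be adjoined to $S$ together with its inverse, so we assume that there is none.

\begin{theorem}\label{T:literal}
Consider an exchange pattern, finite or infinite, in which no variable belongs to all the $\x(s)$. It is part of an LP algebra if and only if the following three conditions hold:
\begin{enumerate}
\item it has the Laurent property;
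\item for each edge at a vertex $s$, the function $R$ is an irreducible element of $L_s$;
\item variables that are not proportional are coprime in every $L_s$.
\end{enumerate}
\end{theorem}

In both proofs we put $\D=\bigcup_sD(L_s)$.

\begin{lemma}\label{L:edge}
Every $v\in\D$ is elementary for every $L_s$. If $s$ and $s'$ are adjacent, then $L_{s'}$ is obtained from $L_s$ by operations $\mu_v$ with $v\in\D$, one for each prime occurring in $R$.
\end{lemma}
\begin{proof}
The first claim follows by applying Proposition \ref{P:exchange} along a path. For the second, let $L_s=B[z^{\pm1}]$. Write $R$ as a unit of $B$ times $G_1^{k_1}\cdots G_p^{k_p}$, with distinct primes $G_j\in B$ and nonzero $k_j\in\Z$. Put $z_j=zG_1^{-k_1}\cdots G_j^{-k_j}$ and $L^{(j)}=B[z_j^{\pm1}]$. Then $L^{(0)}=L_s$ and $L^{(p)}=L_{s'}$. By Lemma \ref{L:mu}, $L^{(j)}=\mu_vL^{(j-1)}$, where $v$ is the valuation of the prime $G_j$ of $L^{(j)}$. The later steps only remove valuations of the primes $G_l$ with $l>j$. Hence $v\in D(L_{s'})\subset\D$.
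\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
By Lemma \ref{L:edge} and finiteness of the graph, the $L_s$ are elementary charts of $\D$ that are connected by mutations. Take the LP cover at one of them, and put $t_s=t_{L_s}$. Proposition \ref{P:cover} shows that these are seeds of one LP algebra, and gives (2). If $z\in\x(s)$, only valuations in $\partial L_s$ contribute to the factorization \eqref{E:factor} of $z$, which gives (1). If $z$ lies in all the tori of the pattern, then the exponents $v(z)$ are nonnegative, so $z$ is a cluster monomial. Conversely, a cluster monomial that lies in $\FF$ belongs to $\bigcap_sL_s$ by (2) and Corollary \ref{C:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:literal}]
The conditions are necessary by Corollary \ref{C:upper}. Assume that they hold. Fix a vertex $s_0$ with $\x(s_0)=\{x_1,\ldots,x_n\}$, and let $v\in\D\setminus D(L_{s_0})$. By connectedness there is an edge from $s$ to $s'$, with relation $zz'=R$, such that $v$ lies in $D(L_{s'})$ but not in $D(L_s)$. Since $v$ is elementary for $L_s$, we have $v(z)\neq0$. By (2), $v$ is the valuation of the prime $R$ of $L_{s'}$, and $v(z)=1$. By (1) and (3), $v$ vanishes on every variable that is not proportional to $z$. It cannot vanish on all of $\x(s_0)$, so its weight on $\x(s_0)$ is a standard basis vector $e_i$.

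Suppose that $v'\in\D$ also has weight $e_i$. By the same argument it vanishes on every variable that is not proportional to $x_i$. In particular it vanishes on $\x(s')$, so $v'\in D(L_{s'})$. As $v'(R)=v'(z)=1$, we get $v'=v$. Moreover every $e_i$ occurs as a weight. Indeed, $x_i$ is replaced along some edge, and the prime $R$ at the far end of that edge gives a valuation with value $1$ on $x_i$.

By Lemma \ref{L:recognize}, $\x(s_0)$ is the cluster of a seed $t$ with $\D(t)=\D$. This holds at every vertex. By (2) and Lemma \ref{L:edge}, adjacent tori differ by a single mutation. Proposition \ref{P:seed} and the uniqueness in Lemma \ref{L:recognize} show that the corresponding seeds do too.
\end{proof}

\section{Recurrences}\label{sec:rec}
Let $n\ge2$, and let $P$ be a nonzero Laurent polynomial over $S$ in $n-1$ variables. Starting from indeterminates $x_0,\ldots,x_{n-1}$, define $x_m$ for all $m\in\Z$ by
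\begin{equation}\label{E:rec}
x_{m+n}x_m=P_m,\qquad\text{where}\quad P_m=P(x_{m+1},\ldots,x_{m+n-1}).
\end{equation}
Let $L_m$ be the torus with coordinates $x_m,\ldots,x_{m+n-1}$, let $\D=\bigcup_{m\in\Z}D(L_m)$, and let $\sigma$ be the shift $x_m\mapsto x_{m+1}$. The recurrence is {\it Laurent} if $x_m\in L_0$ for all $m\ge0$. It {\it comes from a period one seed} if there is a seed $t$ over $S$ with cluster $x_0,\ldots,x_{n-1}$ and $\hF_0=P_0$ whose mutation at $x_0$ is $\sigma t$.

The {\it singularity pattern} of a prime factor $G$ of $P_0$ in $L_0$ is the sequence $a_m=\ord_G(x_m)$, $m\ge0$. Proposition \ref{P:exchange} computes it without computing the $x_m$. The pattern is {\it confined} if $a_\ell=\cdots=a_{\ell+n-1}=0$ for some $\ell>0$, that is, if $\ord_G\in D(L_\ell)$. We write $\ell(G)$ for the least such $\ell$.

Let $P^{\rm trop}(b)$ be the minimum of $\langle e,b\rangle$ over the exponent vectors $e$ of $P$. Consider the condition
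\begin{enumerate}
\item[(T)] the only sequence $b_0,b_1,\ldots$ of nonnegative real numbers such that $b_{m+n}+b_m=P^{\rm trop}(b_{m+1},\ldots,b_{m+n-1})$ for all $m\ge0$ is the zero sequence.
\end{enumerate}

\begin{theorem}\label{T:rec}\leavevmode
\begin{enumerate}
\item The recurrence \eqref{E:rec} is Laurent if and only if its singularity patterns are nonnegative.
\item Suppose that all singularity patterns are confined. Then the $x_m$, $m\in\Z$, are units times Laurent monomials in clusters of one LP algebra, of rank $\sum_G(\ell(G)-1)$. The shift extends to an automorphism of this algebra that preserves its coefficient ring and permutes its seeds. If the recurrence is also Laurent, then every $x_m$, $m\in\Z$, is a cluster monomial and lies in $L_0$.
\item Suppose that $P_0$ is irreducible in $L_0$. The recurrence comes from a period one seed if and only if $x_{n+1},\ldots,x_{2n}$ lie in $L_0$ and $P_0$ divides none of $x_{n+1},\ldots,x_{2n-1}$.
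\item Suppose that $P$ has a nonzero term of the form $c$ or $cx_j$ with $c\in S$, or more generally that {\rm (T)} holds. Then every nonnegative singularity pattern is confined. So {\rm (2)} applies whenever the recurrence is Laurent, and for $S=\Z$ or $\Q$ there is an algorithm that decides whether it is.
\end{enumerate}
\end{theorem}

That a finite check as in (3) implies the Laurent property goes back to Hickerson's argument for the Somos sequences; see \cite{Ga}. The point of (3) is that it produces a seed.

\begin{lemma}\label{L:confined}
If all singularity patterns are confined, then $L_0$ is a chart of $\D$. Its boundary consists of the distinct valuations $\sigma^{-j}\ord_G$, where $G$ is a prime factor of $P_0$ and $0<j<\ell(G)$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:edge}, the sets $D^{\pm}=D(L_0)\setminus D(L_{\pm1})$ correspond to the prime factors of $P_0$ and of $P_{-1}$ respectively. So they have the same finite size. The map $\ord_G\mapsto\sigma^{-\ell(G)}\ord_G$ sends $D^+$ to $D^-$. It is injective, because $\ell(G)$ is the least $j>0$ for which the image lies in $D(L_{-j})$. Hence it is bijective.

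Let $v\in\D\setminus D(L_0)$. Suppose that $v\in D(L_j)$ for some $j>0$, and take the least such $j$. Then $\sigma^{-j}v\in D^-$, so by surjectivity $v\in D(L_{j-\ell})$ for some $\ell>0$. The choice of $j$ forces $j-\ell<0$. Thus in all cases there is a least $j>0$ with $v\in D(L_{-j})$. For this $j$ we have $\sigma^jv=\ord_G\in D^+$ and $j<\ell(G)$. Conversely each listed valuation is outside $D(L_0)$, and $j$ and $G$ are recovered from it in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rec}]
(1) Necessity is clear. Let $v\in D(L_0)$ and $m\ge0$, and take the largest $j\le m$ with $v\in D(L_j)$. If $j=m$, then $v(x_m)=0$. Otherwise $\sigma^{-j}v\in D(L_0)\setminus D(L_1)$, and $v(x_m)$ is an entry of a singularity pattern.

(2) By Lemmas \ref{L:edge} and \ref{L:confined}, the $L_m$ are elementary charts of $\D$ connected by mutations. The first two assertions follow from Proposition \ref{P:cover} and \eqref{E:factor}. By Lemma \ref{L:confined}, each exponent $v(x_m)$ with $v\in\partial L_m$ is an entry of a singularity pattern. In the Laurent case these exponents are nonnegative, so $x_m$ is a cluster monomial and lies in $\OO(\D)\subset L_0$.

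(3) Necessity follows from Corollary \ref{C:upper}, since $x_n=P_0/x_0$ and the variables $x_n,\ldots,x_{2n-1}$ form a cluster. Conversely, the hypothesis says that $v=\ord_{P_0}$ has $a_n=1$, $a_{n+1}=\cdots=a_{2n-1}=0$ and $a_{2n}\ge0$. On $L_n$ we have $v=v_{w,G}$ with $w=(1,0,\ldots,0)$, so $a_{2n}=\ord_G(P_n)-1$. As $P_n$ is prime, $G=P_n$ up to a unit and $a_{2n}=0$. Thus the pattern is confined with $\ell=n+1$. By Lemma \ref{L:confined}, the weights of the boundary valuations of $L_0$ are the $n$ standard basis vectors. Lemma \ref{L:recognize} gives a seed $t$ with $\D(t)=\D$, in which $F_0$ is $P_0$ times a unit of $L_0$. The mutation of $t$ at $x_0$ and the seed $\sigma t$ both have torus $L_1$ and valuations $\D$, so they coincide. In particular $\hF_0/x_0$ is proportional to $x_n$, and after rescaling $\hF_0=P_0$.

(4) Suppose first that $P$ has a term $c$ or $cx_j$, and let $(b_m)$ be a nonnegative solution of the recurrence in (T). Then $b_m+b_{m+n}\le b_{m+j}$, where we take $j=1$ for a constant term. Summing over $0\le m\le N$, with $N\ge n$, gives
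$$\sum_{i=0}^{N+n}b_i+\sum_{i=n}^{N}b_i\le\sum_{i=j}^{N+j}b_i.$$
So $b_i=0$ for all $i\ge n$, and running the recurrence backwards gives $b=0$. Thus (T) holds.

Now assume (T), and let $a_m=v(x_m)$ be a nonnegative singularity pattern. On $L_m$ we have $v=v_{w_m,G_m}$ with $w_m=(a_m,\ldots,a_{m+n-1})$. By \eqref{E:v},
\begin{equation}\label{E:defect}
a_{m+n}+a_m=P^{\rm trop}(a_{m+1},\ldots,a_{m+n-1})+c_m,\qquad 0\le c_m\le\ord_{G_m}\ini(P_m).
\end{equation}
Each $\sigma^{-m}\ini(P_m)$ is a sum of some of the terms of $P_0$, and there are finitely many such sums. Therefore the $c_m$ are bounded. Also, when $c_m>0$ the prime $\sigma^{-m}G_m$ belongs, up to a unit, to a fixed finite set.

Suppose that the $w_m$ are unbounded. Choose a subsequence along which $|w_m|\to\infty$ and $w_m/|w_m|$ converges. The function $P^{\rm trop}$ is continuous and positively homogeneous. So \eqref{E:defect} shows, by induction on $i$, that $a_{m+i}/|w_m|$ converges along the subsequence for every $i\ge0$. The limits form a nonzero sequence that contradicts (T). Hence the $w_m$ are bounded.

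If $c_m=0$ for all large $m$, then (T) shows that $a_m=0$ for all large $m$, and the pattern is confined. Otherwise the valuations $\sigma^{-m}v$ with $c_m>0$ range over a finite set, so $\sigma^{-m}v=\sigma^{-m'}v$ for some $m<m'$. Then $v=\sigma^{m'-m}v\in D(L_{m'-m})$, and again the pattern is confined.

The algorithm factors $P$ and computes each singularity pattern until it shows a negative entry or is confined. We have just seen that one of these events occurs. A negative entry rules out the Laurent property. If all patterns are confined with no negative entry up to that point, Lemma \ref{L:confined} gives $x_m\in\OO(\D)$ for all $m$.
\end{proof}

\section{Torus charts}\label{sec:tori}
We now allow arbitrary transition maps. In this section $S=k$ is a field of characteristic zero. A valuation is {\it divisorial} if it is the order along a prime divisor of some normal $k$-variety with function field $\FF$. A torus $L$ has a volume form
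$$\omega_L=\dlog x_1\wedge\cdots\wedge\dlog x_n,$$
which up to sign is independent of the coordinates.

The main example of a set $\D$ is the set of prime divisors of a normal variety $X$. If $X$ is smooth and affine, its charts are precisely its open subsets isomorphic to $\mathbb G_m^n$. Indeed, a chart $L$ gives a birational morphism $\operatorname{Spec}L\to X$ whose Jacobian vanishes on no divisor. This morphism is \'etale, and so is an open immersion by Zariski's main theorem.

\begin{theorem}\label{T:tori}
Let $\D$ be a set of divisorial valuations that has a chart. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] Every chart has coordinates such that, for all $c\in k$, the functions $x_1-c,x_2,\ldots,x_n$ are again coordinates on a chart.
\item[(b)] The volume forms of all charts agree up to constant factors.
\end{enumerate}
In case {\rm (b)}, every chart is an elementary chart of $\D^\circ=\bigcup_LD(L)$, where the union is over all charts. Hence the charts fall into mutation classes, each class is the set of seeds of an LP algebra, and these LP algebras have the same upper algebra. There are at most countably many charts, and if one class is finite then there is no other.
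\end{theorem}

\subsection{Volume forms}
For a divisorial valuation $v$ put $a_L(v)=1+\ord_v(\omega_L)$. If $\pi$ is a uniformizer, then $\dlog f$ is $v(f)\dlog\pi$ plus a form regular at $v$. Hence
\begin{equation}\label{E:log}
\ord_v(\dlog f_1\wedge\cdots\wedge\dlog f_n)\ge-1
\end{equation}
for all nonzero $f_i\in\FF$. In particular $a_L(v)\ge0$. Call $v$ {\it toric} for $L$ if, in some coordinates, it is the order along $x_1=0$ in $k[x_1,x_2^{\pm1},\ldots,x_n^{\pm1}]$. These are the valuations $f\mapsto\deg\ini(f)$ for primitive weights $w$.

Part (1) of the next lemma is standard, and over $\mathbb C$ part (2) is essentially \cite[Lemma 26]{Co}.

\begin{lemma}\label{L:disc}
Let $v$ be divisorial.
\begin{enumerate}
\item We have $a_L(v)=0$ if and only if $v$ is toric for $L$.
\item We have $a_L(v)=1$ if and only if $v$ is elementary for $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
A toric valuation has $a_L(v)=0$. An elementary valuation $v$ lies in $D(\mu_vL)$, and $\mu_vL$ has the same volume form as $L$, so $a_L(v)=1$.

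For the converses, choose coordinates with $v(x_1)=p\ge0$ and $v(x_j)=0$ for $j>1$. Put $B=L$ if $p=0$, and $B=k[x_2^{\pm1},\ldots,x_n^{\pm1}]$ if $p>0$. Let $\mathfrak q=\{f\in B:v(f)>0\}$, a prime ideal of some height $h$, and let $g_1,\ldots,g_h$ be regular parameters of $B_{\mathfrak q}$. In characteristic zero the $dg_i$, together with suitable $\dlog x_j$, form a basis of the differentials of $B_{\mathfrak q}$. So $\omega_L$ is a unit of $B_{\mathfrak q}$ times $g_1\cdots g_h$ times a form as in \eqref{E:log}. Therefore
$$a_L(v)\ge v(g_1)+\cdots+v(g_h)\ge h.$$

Assume $a_L(v)\le1$. If $p=0$, then $\mathfrak q\ne0$, so $h=1$. The valuation ring of $v$ then dominates the discrete valuation ring $L_{\mathfrak q}$, so $v\in D(L)$. If $p>0$ and $h=0$, it dominates $B[x_1]_{(x_1)}$, so $v$ is toric. If $p>0$ and $h=1$, then $\mathfrak q=(G)$ with $v(G)=1$. The torus $L'=B[(x_1/G^p)^{\pm1}]$ has the same volume form as $L$, and $v$ vanishes on its coordinates. By the case $p=0$, we have $v\in D(L')$. So $v$ is the valuation of the prime $G$ of $L'$, which is $v_{pe_1,G}$ by Lemma \ref{L:mu}.
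\end{proof}

\begin{lemma}\label{L:form}
Suppose that a chart $L$ of $\D$ has no toric valuation in its boundary. Then {\rm (b)} holds.
\end{lemma}
\begin{proof}
Let $L'$ be another chart and write $\omega_L=f\omega_{L'}$. By Lemma \ref{L:disc}, $\omega_L$ has no pole at any valuation in $D(L')\subset\D$, so $f\in L'$. For every $v$ that is toric for $L'$ we have $v(f)=a_L(v)-a_{L'}(v)\ge0$. Thus each exponent vector of $f$ pairs nonnegatively with every primitive weight, and $f$ is constant.
\end{proof}

\subsection{Cones}
Assume (b). By Lemma \ref{L:disc}, every chart is an elementary chart of $\D^\circ$. Apply Section \ref{sec:cover} to $\D^\circ$. By \eqref{E:lift}, the torus $\tL$, regarded over $k$, has volume form $\omega_L\wedge\dlog\tau_1\wedge\cdots\wedge\dlog\tau_r$. These forms also agree up to constants.

We attach a cone to each chart by means of leading exponents, as Daisey \cite{Da} does in rank three. The comparison of Newton polytopes in Lemma \ref{L:cones} is in the spirit of Cao \cite{Cao}.

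Call a real-valued valuation $\nu$ of $\tF$, trivial on $k$, {\it generic} for $\tL$ if its values on the $n+r$ coordinates are linearly independent over $\Q$. Distinct monomials then have distinct values, and the value of a Laurent polynomial is the least value of its monomials. In particular the values of the coordinates form a basis of the value group.

\begin{lemma}\label{L:generic}
All the tori $\tL$ have the same generic valuations.
\end{lemma}
\begin{proof}
Let $z_i$ and $z_j'$ be coordinates on two of them, and let $\nu$ be generic for the first. Write $z_j'=c_jz^{g_j}(1+\varepsilon_j)$ with $c_j\in k^\times$, $g_j\in\Z^{n+r}$ and $\nu(\varepsilon_j)>0$. The derivations $z_i\partial/\partial z_i$ do not decrease $\nu$. So the determinant of the matrix $(\partial\log z_j'/\partial\log z_i)$ differs from the integer $\det(g_1,\ldots,g_{n+r})$ by an element of positive value. The first determinant is the ratio of the volume forms, a nonzero constant. Hence the $g_j$ are linearly independent, and so are the numbers $\nu(z_j')$ over $\Q$.
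\end{proof}

Fix a generic $\nu$ with value group $\Gamma\cong\Z^{n+r}$. In the vector space $V=\Gamma\otimes_\Z\R$, consider the full-dimensional cones
$$C_L=\sum_{j=1}^n\R\,\nu(u_j)+\sum_{v\in\partial L}\R_{\ge0}\,\nu(\tau_v).$$

\begin{lemma}\label{L:cones}
Distinct charts have cones with disjoint interiors.
\end{lemma}
\begin{proof}
If the interiors of $C_L$ and $C_{L'}$ meet, they share a point of $\Gamma$. So there are cluster monomials $f$ of $t_L$ and $f'$ of $t_{L'}$, each using every variable of its cluster, with $\nu(f)=\nu(f')$. Both lie in $\OO(\tD)\subset\tL\cap\tL'$. The equality of values shows that the monomial $f$ occurs in the expansion of $f'$ in $\tL$. Hence $\nu'(f')\le\nu'(f)$ for every generic $\nu'$. By symmetry and Lemma \ref{L:generic}, equality holds. If the expansion of $f'$ contained a second monomial, some generic $\nu'$ would give that monomial a smaller value than $f$. So $f'$ is a constant multiple of $f$. Applying the valuations $\tv$ gives $\partial L=\partial L'$, and $L=L'$.
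\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tori}]
If (b) fails, then by Lemma \ref{L:form} every chart has a toric valuation in its boundary. In suitable coordinates $D(k[x_1,x_2^{\pm1},\ldots,x_n^{\pm1}])\subset\D$, which gives (a). The two cases exclude each other, because replacing $x_1$ by $x_1-1$ multiplies the volume form by $x_1/(x_1-1)$.

In case (b), the description of the mutation classes is Proposition \ref{P:cover}, and countability follows from Lemma \ref{L:cones}. Suppose that one class is finite, and let $W\subset V$ be the union of its cones. The facet of $C_L$ opposite to $\nu(\tau_v)$ is also a facet of $C_{\mu_vL}$, and by Lemma \ref{L:cones} the two cones lie on opposite sides of it. Let $Z$ be the finite union of the linear spans of the codimension two faces of the cones in the class. Then $W\setminus Z$ is nonempty, open and closed in the connected set $V\setminus Z$. Hence $W=V$, and Lemma \ref{L:cones} leaves no room for another chart.
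\end{proof}

\subsection{Consequences}
\begin{cor}\label{C:finite}
If a smooth affine variety contains finitely many open tori, and at least one, then they are connected by mutations and form the exchange graph of an LP algebra of finite type. Conversely, if $t$ is a seed of finite type over $k$, then every chart of $\D(t)$ is the torus of one of its clusters.
\end{cor}
\begin{proof}
In the first statement finiteness excludes (a). In the second, (b) holds by Lemmas \ref{L:disc} and \ref{L:form}, and the mutation class of $L(t)$ is finite by Proposition \ref{P:seed}. In both cases Theorem \ref{T:tori} shows that there is only one class.
\end{proof}

The rank of the LP algebra is at most the number of components of the complement of an open torus. So if the complement has two components, the variety has $1$, $2$, $3$, $4$, $5$, $6$, $8$ or infinitely many open tori, by the rank two classification in \cite[Section 6]{LP}. If it has three components, the variety has at most $90$ or infinitely many, because a finite type LP algebra of rank three has at most $90$ clusters \cite[Theorem 1.1]{Da}.

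\begin{cor}\label{C:positive}
Let $k\subset\R$. Let $\x(s)$ be finitely many systems of coordinates on tori $L_s\subset\FF$, each given by subtraction-free rational expressions in each of the others. Then there are seeds $t_s$, with a common upper LP algebra, that satisfy {\rm (1)--(3)} of Theorem \ref{T:general}.

If $\x$ and $\y$ are two such systems and the $x_i$ are pairwise non-associate primes of $k[\y^{\pm1}]$, then $k[\x^{\pm1}]\cap k[\y^{\pm1}]$ is itself an upper LP algebra over $k$, with $\x$ as a cluster.
\end{cor}
\begin{proof}
Birational varieties have isomorphic open subsets, so each $L_s$ is a chart of $\D=\bigcup_sD(L_s)$. Suppose that $v\in D(L_{s'})$ is toric for $L_s$. If $f$ and $g$ are subtraction-free in $\x(s)$, their initial terms cannot cancel, so $v(f+g)=\min(v(f),v(g))$. Since $v$ vanishes on $\x(s')$, it vanishes on every subtraction-free expression in $\x(s')$, and so on $\x(s)$. This is absurd for a toric valuation. By Lemmas \ref{L:form} and \ref{L:disc}, all the $L_s$ are elementary charts. Now (1)--(3) follow from Proposition \ref{P:cover} and \eqref{E:factor}, as in the proof of Theorem \ref{T:general}.

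For the last claim use the two systems alone. The boundary of $k[\x^{\pm1}]$ consists of the valuations in $D(k[\y^{\pm1}])$ that do not vanish on $\x$. These are the valuations of the primes $x_i$, so Lemma \ref{L:recognize} and Corollary \ref{C:upper} apply.
\end{proof}

A variety of cluster type \cite{EFM,EFMS} has, in particular, a chart whose volume form vanishes along no prime divisor. This is the only property of such varieties that we need.

\begin{cor}\label{C:Cox}
Let $X$ be a normal variety with $\OO(X)^\times=k^\times$ and with $\Cl(X)$ torsion-free. Suppose that $X$ has a chart $L_0$ whose volume form vanishes along no prime divisor. Then $\Cox(X)$ is an upper LP algebra over a polynomial ring.
\end{cor}
\begin{proof}
Let $v_1,\ldots,v_r$ be the boundary valuations and $E_1,\ldots,E_r$ the corresponding divisors. By Lemma \ref{L:disc} we can order them so that $v_i$ is elementary, with prime $G_i$, for $i\le p$, and toric for $i>p$. The sequence $0\to L_0^\times/k^\times\to\Z^r\to\Cl(X)\to0$ is exact and splits. Let $C\subset\Z^r$ be a complement to the image of the first map. In the notation of Section \ref{sec:cover},
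$$\Cox(X)=\bigoplus_{a\in C}H^0\Bigl(X,\OO_X\bigl(\textstyle\sum a_iE_i\bigr)\Bigr)\tau^a=\{f\in L_0[\tau^C]:\tv_i(f)\ge0\text{ for all }i\}.$$
The $\tv_i$ identify the group of monomials of $L_0[\tau^C]$ with $\Z^r$. So this Laurent polynomial ring has coordinates $z_1,\ldots,z_r$ with $\tv_i(z_j)=\delta_{ij}$. On it $\tv_i=v_{e_i,G_i}$ for $i\le p$, and $\tv_i$ is the order along $z_i=0$ for $i>p$. Normalize each $G_i$ to a polynomial $F_i$ in the $z_j$ that is divisible by no variable. The pairs $(z_i,F_i)$ with $i\le p$ form a seed $t$ over $k[z_{p+1},\ldots,z_r]$, and $\Cox(X)=\OO(\D(t))=\U(t)$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{A quadratic recurrence whose terms are not coprime}\label{sec:six}
Take $S=\Z$ and
$$x_{m+6}x_m=x_{m+1}x_{m+3}+x_{m+2}x_{m+4}+x_{m+3}x_{m+5}.$$
The right-hand side is irreducible, so there is one singularity pattern. Proposition \ref{P:exchange} gives its entries and the primes $G_m\in L_m$:
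$$
\begin{array}{c|cccccc}
m&0,1&2,3&4,5&6,7&8,9&10\\ \hline
G_m&P_0&x_3+x_7&x_5+x_9&x_7+x_{11}&x_9+x_{13}&P_{10}\\
a_{m+6}&1,0&1,0&1,0&0,0&0,0&0
\end{array}
$$
The pattern is confined with $\ell=11$ and has no negative entry. So the recurrence is Laurent, and its terms are cluster monomials of an LP algebra of rank $10$. It does not come from a period one seed, since $P_0$ divides $x_8$. The common factors are visible in the integer sequence
$$1,\ 1,\ 1,\ 1,\ 1,\ 1,\ 3,\ 5,\ 9,\ 35,\ 207,\ 2065,\ 24771,\ 1040347,\ \ldots$$

\subsection{The Lyness recurrence}
Take $S=\Q(\alpha)$ and $x_{m+2}x_m=\alpha+x_{m+1}$. The singularity pattern begins
$$0,\ 0,\ 1,\ 0,\ -1,\ -1,\ 0,\ 1,\ 0,\ 0.$$
The recurrence is not Laurent, but it is confined with $\ell=8$. By Theorem \ref{T:rec}(2), each $x_m$ is, up to a unit, a product of two cluster variables divided by two others in an LP algebra of rank $7$. This is the known tau function substitution for the Lyness map; see \cite{HK}. The theorem explains why such substitutions lead to LP algebras.

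\subsection{An unconfined recurrence}\label{sec:unconfined}
The recurrence $x_{m+2}x_m=x_{m+1}^2(1+x_{m+1})$ is of a kind studied by Hone \cite{Ho}. Induction with Proposition \ref{P:exchange}(2) gives
$$a_m=m-1,\qquad G_m=x_m^m+x_{m+1}^{m-1}\qquad(m\ge1).$$
The pattern is nonnegative and is not confined. So the recurrence is Laurent, and the LP covers of its finite pieces have unbounded rank. This shows that a term of degree two does not suffice in Theorem \ref{T:rec}(4). Here $P$ is divisible by a variable. We do not know whether a Laurent recurrence can have an unconfined pattern when $P$ is a polynomial divisible by no variable.

\end{document}
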